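# Bragg fronts and ballistic transport up to the critical point in an incommensurate lattice with $\mathcal{PT}$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dynamics of a wave packet released from one site of the $\mathcal{PT}$ symmetric Aubry-André (AA) chain with hopping $J$ and potential $\lambda e^{-2\pi i\alpha j}$. In the extended regime the packet is asymptotically an explicit sum of stationary Bragg waves, each filling its own cone. Its intensity grows linearly in time, although the spectrum is real. The mean displacement divided by time approaches an explicit almost periodic function, which for the golden mean is nonconstant except possibly at isolated values of $\lambda$. The solution holds for $\lambda<Je^{-2\beta}$, where $\beta=0$ for Diophantine $\alpha$, and this threshold is sharp. For $\alpha$ of bounded type we prove that the time-averaged transport is ballistic at the critical point $\lambda=J$ itself, with bounds that are uniform as the transition is approached. We also obtain the long-time Loschmidt echo for a quench from a single site into the extended regime.

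## I. INTRODUCTION

Quasiperiodic lattices can undergo a localization transition in one dimension, and the AA model [1] is the standard example. Its phases can be told apart by the spreading of a wave packet, which is ballistic in the extended phase, nearly diffusive at the critical point [2], and absent in the localized phase. The Loschmidt echo after a quench provides a second dynamical probe [3].

Gain and loss change this picture. The simplest non-Hermitian extension has the potential $\lambda e^{-2\pi i\alpha j}$ and goes back to Sarnak [4]. Its spectrum is well understood [4–7], and localization sets in together with $\mathcal{PT}$ symmetry breaking at $\lambda=J$ [8]. Xu and Chen [9] simulated its dynamics on rings of up to 1597 sites. They found ballistic spreading throughout the unbroken regime, including the multifractal point $\lambda=J$.

Later dynamical studies treated related models. Longhi [10] showed that the velocity is discontinuous at the transition of the AA model with asymmetric hopping. Xing, Chen and Hu [11] obtained spreading exponents for a complex cosine potential by numerics and scaling arguments, and left the critical case open. Numerical and semiclassical results appear in Ref. [12]. The analytical arguments of Refs. [10,11] rely on the modes with the largest imaginary energy, so they do not apply when the spectrum is real. For *periodic* complex crystals at threshold, a spectral singularity is known to produce a flat plateau and a linear growth of power [13,14].

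To our knowledge, the ballistic law of Ref. [9] has not been derived. What are the shape and the velocity of the packet? Does ballistic transport persist at the critical point of the infinite chain?

In this work we answer both questions analytically. Below the transition, a dense set of Bragg resonances controls the evolution, and we sum their contributions exactly (Theorem 1). This gives the density profile, all moments, and the Loschmidt echo. At the transition this sum is no longer available, and we prove time-averaged ballistic transport by a separate argument (Theorem 2).

## II. MODEL AND HAMILTONIAN

We consider the infinite chain

$$
(H\psi)_j=-J(\psi_{j+1}+\psi_{j-1})+\mu q^j\psi_j,\qquad q=e^{-2\pi i\alpha},\quad \mu=\lambda e^{i\theta},
\tag{1}
$$

with $\alpha$ irrational and $\lambda>0$. We set $J=1$ and write $q^x=e^{-2\pi i\alpha x}$ for real $x$. The state is $\psi(t)=e^{-itH}\delta_0$, so starting at site $j_0$ in Ref. [9] corresponds to $\theta=-2\pi\alpha j_0$. The moments and the mean displacement are

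$$
M_p(t)=\sum_j|j|^p|\psi_j(t)|^2,\qquad \sigma(t)=\sqrt{M_2(t)/M_0(t)},
\tag{2}
$$

where $M_0=\|\psi\|^2$. The letters $c$ and $C$ denote positive constants that may change from line to line.

The frequency enters through

$$
v_s=2|\sin\pi\alpha s|,\qquad P_n=\prod_{s=1}^n v_s,\qquad \beta=\limsup_{s\to\infty}\frac{-\ln v_s}{s}.
$$

One has $\beta=0$ for every Diophantine $\alpha$, including the golden mean. The power series identity $\sum_n x^n/\prod_{l\le n}(1-q^l)=\exp\sum_{n\ge1}x^n/[n(1-q^n)]$ gives the bound of Hardy and Littlewood [15],

$$
P_n^{-1}\le C_\varepsilon e^{(\beta+\varepsilon)n}\qquad(\varepsilon>0).
\tag{3}
$$

Write the energy as $E=-(w+w^{-1})$. Substitution shows that $Hu=Eu$ has the two solutions $u_j^\pm=w^{\pm j}F(w^{\pm1},\mu q^j)$, where

$$
F(w,x)=\sum_{n\ge0}c_n(w)x^n,\qquad c_n(w)=\prod_{l=1}^n\frac1{d_l(w)},
$$

$$
d_l(w)=wq^l+\frac1{wq^l}-w-\frac1w=\frac{(1-q^l)(1-w^2q^l)}{wq^l}.
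\tag{4}
$$

These are the Bloch series of Sarnak [4], and they are $q$-Bessel functions of Hahn–Exton type [16]. Replacing $w$ by $1/w$ is the same as replacing $q$ by $1/q$.

By equidistribution, $n^{-1}\sum_{l\le n}\ln|1-w^2q^l|\to0$ locally uniformly in $|w|<1$. Hence, for $\lambda\le e^{-\beta}$ and $|x|\le\lambda$, both $F(w,x)$ and $F(1/w,x)$ are analytic in $|w|<1$ and equal 1 at $w=0$.

The Wronskian $u_j^+u_{j+1}^--u_{j+1}^+u_j^-$ is a power series in $x=\mu q^j$ that is invariant under $x\to qx$. It therefore equals its value at $x=0$, namely $w^{-1}-w$. The Green function $g=(H-E)^{-1}\delta_0$ is then

$$
g_j=\frac{w^{|j|}\Phi_j(w)}{w^{-1}-w},\qquad \Phi_j(w)=F(w^{\mp1},\mu)F(w^{\pm1},\mu q^j)\quad(\pm j\ge0).
\tag{5}
$$

Cauchy's formula gives

$$
\psi_j(t)=\oint_{|w|=r}\frac{dw}{2\pi i w}\,e^{it(w+1/w)}w^{|j|}\Phi_j(w),
\tag{6}
$$

first for small $r$, and then for all $r<1$ by analyticity. In particular,

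$$
|\psi_j(t)|\le C_r\,r^{|j|}e^{t(1/r-r)}.
\tag{7}
$$

Taking $r$ near 1 shows that $M_0(t)$ grows subexponentially and that the part of the packet with $|j|\ge3t$ is exponentially small.

## III. WAVE PACKET DYNAMICS

### A. The extended regime

The potential shifts the momentum by $2\pi\alpha$ in one direction only. At special momenta, $s$ such shifts return the particle to its original energy, and there is no reverse process. These Bragg resonances are labelled by $s\ge1$ and $\nu=\pm1$. They lie at

$$
z_{s\nu}=\nu q^{s/2},\qquad E_{s\nu}=-2\nu\cos\pi\alpha s,
$$

and the energies $E_{s\nu}$ are dense in $[-2,2]$. The corresponding quasiperiodic waves are

$$
\phi_j^{s\nu}=z_{s\nu}^jF(z_{s\nu},\mu q^j)=\nu^j\sum_{n\ge0}b_{sn}(\nu\mu)^nq^{(s/2+n)j},
$$

$$
b_{sn}=\prod_{l=1}^n\frac{-1}{4\sin(\pi\alpha l)\sin[\pi\alpha(s+l)]}.
\tag{8}
$$

We assign them the amplitudes

$$
A_{s\nu}=-\frac{i\,\nu^{s+1}v_s\,\mu^s}{2P_s^2}\,\phi_0^{s\nu}.
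\tag{9}
$$

Since $|b_{sn}|=P_s/(P_nP_{n+s})$, Eq. (3) shows that for $\lambda<e^{-2\beta}$

$$
\sum_{s,\nu,n}|A_{s\nu}b_{sn}|\lambda^n\le2\sum_s\lambda^s\Big(\sum_n\frac{\lambda^n}{P_nP_{n+s}}\Big)^2<\infty.
\tag{10}
$$

Let $U_m(t)=i^m\mathrm J_m(2t)$ be the free propagator, with $\mathrm J_m$ the Bessel function. Define $k_{s\nu}\in(0,\pi)$ by $E_{s\nu}=-2\cos k_{s\nu}$, so that $2\sin k_{s\nu}=v_s$. Let $\Theta$ be the step function with $\Theta(0)=1$.

**Theorem 1.** *Let $0<\lambda<e^{-2\beta}$. For all $\theta$, $j$ and $t>0$,*

$$
\psi_j(t)=U_j(t)-2i\sum_{s,\nu}A_{s\nu}\phi_j^{s\nu}\sum_{m\ge|j|}\sin(mk_{s\nu})\,U_m(t).
\tag{11}
$$

*Moreover,*

$$
\psi_j(t)=\sum_{s,\nu}A_{s\nu}e^{-iE_{s\nu}t}\phi_j^{s\nu}\,\Theta(v_st-|j|)+R_j(t),
\tag{12}
$$

*where $\|R(t)\|\le C(1+t)^{1/4}$ and $C$ depends only on $\alpha$ and $\lambda$.*

*Proof.* We expand $\Phi_j$ in partial fractions, following an idea of Gasymov for periodic potentials [17]. Fix $z=z_{s\nu}$. Equation (4) gives

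$$
\prod_{l=1}^{s-1}d_l(1/z)=\nu^{s-1}P_{s-1}^2,\qquad z^{-1}d_s'(1/z)=4i\,\mathrm{Im}\,z,\qquad d_{s+l}(1/z)=d_l(z).
$$

Thus, for $n\ge s$, the function $c_n$ has a simple pole at $1/z$ with

$$
z\,\mathrm{Res}_{1/z}\,c_n=\rho_{s\nu}\,c_{n-s}(z),\qquad \rho_{s\nu}=-\frac{i\nu^{s+1}\,\mathrm{Im}\,z}{P_s^2}.
\tag{13}
$$

For $m+n\ge1$, the rational function $c_m(1/w)c_n(w)$ vanishes at infinity. Its poles are $1/z_{s\nu}$ for $s\le n$ and $z_{s\nu}$ for $s\le m$, and they are all distinct. The residue at $1/z_{s\nu}$ has modulus

$$
\frac{v_s}{2P_mP_{m+s}P_{n-s}P_n}\le C e^{2(\beta+\varepsilon)(m+n)}.
$$

The same bound holds at $z_{s\nu}$, with $m$ and $n$ exchanged. Since $\lambda e^{2\beta}<1$, the partial fractions can be summed absolutely:

$$
\Phi_j(w)=1+\sum_{\zeta}\frac{\zeta\,r_\zeta(j)}{w-\zeta},\qquad \zeta\in\{z_{s\nu}^{\pm1}\}.
$$

Using Eq. (13) and $q^{sj}=z_{s\nu}^{2j}$, we find for either sign of $j$

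$$
\zeta^{|j|}r_\zeta(j)=\mp\rho_{s\nu}\,\mu^s\phi_0^{s\nu}\phi_j^{s\nu}\qquad\text{for }\zeta=z_{s\nu}^{\pm1}.
$$

Now insert $\zeta/(w-\zeta)=-\sum_{l\ge0}(w/\zeta)^l$ into Eq. (6). Each pole contributes $-\zeta^{|j|}r_\zeta(j)\sum_{m\ge|j|}\zeta^{-m}U_m$. Since $A_{s\nu}=\mathrm{sgn}(\mathrm{Im}\,z_{s\nu})\,\rho_{s\nu}\mu^s\phi_0^{s\nu}$, this gives Eq. (11).

To obtain Eq. (12), define for real $k$

$$
S_j(k,t)=e^{-2it\cos k}\sum_{m\ge j}e^{-imk}U_m(t),\qquad \Delta_j=S_j-\Theta(2t\sin k-j).
\tag{14}
$$

We have $\sum_me^{-imk}U_m=e^{2it\cos k}$, so $\Delta_j$ decays rapidly as $j\to\pm\infty$. With $n_0=\lfloor2t\sin k\rfloor$,

$$
\sum_j(\Delta_j-\Delta_{j+1})e^{-ijy}=e^{2it[\cos(k+y)-\cos k]}-e^{-in_0y}.
$$

The two phases on the right differ by at most $ty^2+|y|$. Parseval's identity therefore gives, uniformly in $k$,

$$
\sum_j|\Delta_j|^2\le C\int_{-\pi}^{\pi}\frac{\min(2,\,ty^2+|y|)^2}{y^2}\,dy\le C(1+t)^{1/2}.
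$$

The factor multiplying $A_{s\nu}\phi_j^{s\nu}$ in Eq. (11) is $e^{-iE_{s\nu}t}[S_{|j|}(k_{s\nu},t)-S_{|j|}(-k_{s\nu},t)]$. The step function belonging to $-k_{s\nu}$ vanishes for $|j|\ge0$. Summing the errors with Eq. (10), and using $\|U\|=1$, proves Eq. (12). ∎

Each resonance thus leaves a stationary wave behind a front moving at speed $v_s$. The quantity $\phi_0^{s\nu}$ is analytic in $\mu$ and equals 1 at $\mu=0$. Apart from countably many $\mu$, all amplitudes are therefore nonzero, and the front speeds are dense in $[0,2]$.

To describe the profile, we collect the terms of Eq. (12) that have the same wave number:

$$
D(v,t)=\sum_{m\ge1}\sum_{\nu}\Big|\sum_{s+2n=m}A_{s\nu}b_{sn}(\nu\mu)^ne^{-iE_{s\nu}t}\,\Theta(v_s-|v|)\Big|^2.
\tag{15}
$$

Let $O_{ss'}^\nu$ be the spatial mean of $\phi_j^{s\nu}\overline{\phi_j^{s'\nu}}$, which vanishes unless $s-s'$ is even. The moments $\mathcal M_p(t)=\int|v|^pD\,dv$ are

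$$
\mathcal M_p(t)=\frac2{p+1}\sum_{s,s',\nu}\min(v_s,v_{s'})^{p+1}A_{s\nu}\overline{A_{s'\nu}}\,O_{ss'}^\nu\,e^{-i(E_{s\nu}-E_{s'\nu})t}.
\tag{16}
$$

By Eq. (10), they are uniformly almost periodic functions of $t$.

**Corollary 1.** *Let $0<\lambda<e^{-2\beta}$. For every piecewise continuous $f$ of polynomial growth, as $t\to\infty$,*

$$
\frac1t\sum_jf(j/t)\,|\psi_j(t)|^2=\int f(v)D(v,t)\,dv+o(1).
\tag{17}
$$

*Moreover, $\inf_t\mathcal M_p(t)>0$ for every $p\ge0$. In particular,*

$$
M_0(t)=t\,[\mathcal M_0(t)+o(1)],\qquad \frac{\sigma(t)}t=\sqrt{\frac{\mathcal M_2(t)}{\mathcal M_0(t)}}+o(1).
\tag{18}
$$

*Proof.* By Eq. (7), only $|j|\le3t$ matters. There the remainder $R$ changes the left side of Eq. (17) by $O(t^{-1/4})$.

The main term of Eq. (12) is an absolutely convergent sum of truncated plane waves $(\nu q^{m/2})^j$, and the numbers $\nu q^{m/2}$ are distinct. In its squared modulus, products of different plane waves average to zero. Products of equal ones give Riemann sums. Dominated convergence yields Eq. (17).

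The amplitudes cannot all vanish. Otherwise Eq. (11) would give $\psi_0=\mathrm J_0(2t)$, which contradicts $\dot\psi_0(0)=-i\mu$. Let $s_0$ be the smallest index with some $A_{s_0\nu}\ne0$. The term $m=s_0$ in Eq. (15) gives $D\ge|A_{s_0\nu}|^2\Theta(v_{s_0}-|v|)$ at all times. ∎

For weak potentials, Eq. (16) gives

$$
\mathcal M_p=\frac{\lambda^2v_1^{p-1}}{p+1}\,[1+O(\lambda^2)],\qquad \frac{\sigma(t)}t=\frac{2|\sin\pi\alpha|}{\sqrt3}+O(\lambda^2)+o(1).
\tag{19}
$$

For the golden mean this velocity is approximately $1.076$, whereas the free chain has $\sigma/t=\sqrt2$. The limits $t\to\infty$ and $\lambda\to0$ do not commute.

Waves with different energies are not orthogonal here, and their interference survives in Eq. (16). This has the following consequence, proved in Appendix A.

**Proposition 1.** *Let $\alpha=(\sqrt5-1)/2$ and fix $\theta$. Then $\sigma(t)/t$ has no limit as $t\to\infty$, for every $\lambda\in(0,1)$ outside a set with no accumulation point in $[0,1)$.*

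Theorem 1 implies $\sup_\theta M_0(t)\le C(1+t)$. Appendix B shows that its arithmetic condition cannot be relaxed.

**Proposition 2.** *If $e^{-2\beta}<\lambda\le1$, then $\sup_\theta M_0(t)$ is not bounded by any polynomial in $t$.*

### B. The critical point

The bound (10) is lost at $\lambda=1$. We now assume that $\alpha$ is of bounded type, that is, $\|n\alpha\|_{\mathbb T}\ge\gamma/n$ for some $\gamma>0$ and all $n\ge1$. Here $\|\cdot\|_{\mathbb T}$ is the distance to the integers. All quadratic irrationals are of this type.

As is usual in the theory of quantum transport [18], we average over time:

$$
Z_p(T)=\int_0^\infty e^{-2t/T}M_p(t)\,dt.
$$

The ratio $Z_p/Z_0$ is the $p$th moment of the normalized packet, averaged with the weight $e^{-2t/T}M_0(t)$.

**Theorem 2.** *Let $\alpha$ be of bounded type and $p>0$. There are constants $c,C,T_0>0$, depending only on $\alpha$ and $p$, such that for all $\theta$, all $\frac12\le\lambda\le1$, and all $T\ge T_0$,*

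$$
c\,T^p\le Z_p(T)/Z_0(T)\le C\,T^p.
\tag{20}
$$

*In the same range of $\lambda$ and $\theta$, $\limsup_{t\to\infty}\sigma(t)/t\ge c(\alpha)>0$.*

The proof rests on two lemmas. Define

$$
\xi=\frac1{1-|w|^2},\qquad a(w)=\big(c_n(w)\mu^n\big)_{n\ge0},\qquad h(w)=F(1/w,\mu)\,a(w).
$$

The length $\xi$ is the free decay length. The functions $a$ and $h$ are analytic in the unit disc, with values in $\ell^2$.

The first lemma says that the weight of the Bloch factor is evenly spread on the scale $\xi$, however irregular it is on shorter scales. It is proved in Appendix C.

**Lemma 1.** *Let $\lambda\le1$ and $0<|w|<1$. There is an integer $L$ with $\xi\le L\le C(\alpha)\xi$ such that every interval $I$ of $L$ consecutive integers satisfies*

$$
\tfrac14L\|a(w)\|^2\le\sum_{j\in I}|F(w,\mu q^j)|^2\le4L\|a(w)\|^2.
\tag{21}
$$

The second lemma says that the slow states at the band edges do not carry most of the intensity. Since $\mathrm{Im}\,E=\mathrm{Im}\,w/(\xi|w|^2)$, the line $\mathrm{Im}\,E=1/T$ corresponds to a cubic curve $\Gamma$ in the upper half of the unit disc. On this curve,

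$$
\xi=T\,\mathrm{Im}\,w/|w|^2.
\tag{22}
$$

Let $Y=\int_\Gamma\|h\|^2|dw|$, and let $Y_\delta$ be the same integral restricted to $\mathrm{Im}\,w\ge\delta$. Appendix D proves the following.

**Lemma 2.** *There are $\delta,T_0,C>0$, depending only on $\alpha$, such that $Y\le CY_\delta$ for $\frac12\le\lambda\le1$ and $T\ge T_0$.*

*Proof of Theorem 2.* Let $Z_p^+$ be the contribution of the sites $j\ge0$ to $Z_p$, where now $p\ge0$. By Eq. (7), the Laplace transform of $\psi$ exists for $\mathrm{Im}\,E>0$, and it equals $-ig$ by analytic continuation. Using Plancherel's identity, Eq. (5), and $|dE|=|1-w^2||w|^{-2}|dw|$, we get

$$
Z_p^+=\frac1{2\pi}\int_\Gamma\frac{|F(1/w,\mu)|^2}{|1-w^2|}\sum_{j\ge0}j^p|w|^{2j}|F(w,\mu q^j)|^2\,|dw|.
$$

Split the sum over $j$ into intervals of length $L$. By Lemma 1 it is at most $C\xi^{p+1}\|a\|^2$. For $|w|\ge1/2$, the interval $[L,2L)$ alone shows that it is at least $c\,\xi^{p+1}\|a\|^2$.

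For $T\ge1$ we have $\xi\le4T|1-w^2|$ on all of $\Gamma$. For $|w|\ge1/2$ this follows from Eq. (22) and $\mathrm{Im}\,w\le|1-w^2|$, and for $|w|<1/2$ it is immediate. Where $\mathrm{Im}\,w\ge\delta$ we have $\xi\ge\delta T$, and hence $|w|\ge1/2$ for large $T$. Therefore

$$
c\,T^{p+1}Y_\delta\le Z_p^+\le C\,T^{p+1}Y.
\tag{23}
$$

By Lemma 2, $Z_p^+$ is comparable to $T^{p+1}Y$ for each $p\ge0$. The sites $j\le0$ are treated by replacing $\alpha$ with $-\alpha$. Adding the two contributions proves Eq. (20).

For the last assertion we need a polynomial bound on $Z_0$. For $\alpha$ of bounded type, Lubinsky [19] proved that $(n+2)^{-\kappa}\le P_n\le(n+2)^\kappa$ for some $\kappa$. The $q$-binomial theorem gives, for $n\ge1$,

$$
|c_n(w)|\le\frac{|w|^n}{P_n}\sum_{m\ge0}\frac{P_{n-1+m}}{P_{n-1}P_m}|w|^{2m}.
$$

Hence $\sum_n|c_n(w^{\pm1})|$ is bounded by a power of $\xi$. Equation (23) then gives $Z_0(T)\le CT^{\kappa'}$, with $\kappa'$ depending only on $\alpha$. Consequently $Z_0(2T)\le2^{\kappa'+1}Z_0(T)$ along some sequence $T\to\infty$.

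Suppose that $\sigma(t)\le ut$ for all large $t$. Since $t^2e^{-t/T}\le T^2$, we get $Z_2(T)\le O(1)+u^2T^2Z_0(2T)$. Comparing with Eq. (20) along the sequence gives $u^2\ge2^{-\kappa'-1}c$. ∎

The constants in Theorem 2 do not depend on $\lambda$. The averaged velocity therefore stays bounded away from zero as $\lambda\to1^-$, and also at $\lambda=1$.

## IV. LOSCHMIDT ECHO DYNAMICS

Consider the quench from $\lambda^i=\infty$, whose eigenstates are single sites, to $\lambda^f=\lambda$. The echo is $\mathcal L(t)=|\psi_0(t)|^2/M_0(t)$. Reference [9] obtained $\mathcal L=\mathrm J_0(2t)^2$ for $\lambda^f=0$ and studied nonzero $\lambda^f$ numerically. Define

$$
G(t)=\sum_{s,\nu}A_{s\nu}\phi_0^{s\nu}e^{-iE_{s\nu}t}.
$$

The energies $E_{s\nu}$ are distinct and nonzero, and some $A_{s\nu}\phi_0^{s\nu}$ is nonzero. Thus $G$ is a nonzero almost periodic function with zero mean.

**Corollary 2.** *Let $0<\lambda<e^{-2\beta}$. As $t\to\infty$,*

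$$
\psi_0(t)=G(t)+o(1),\qquad t\,\mathcal L(t)=\frac{|G(t)|^2}{\mathcal M_0(t)}+o(1).
\tag{24}
$$

*For $\theta=\pm\pi/2$, the echo has infinitely many exact zeros, with bounded gaps between them.*

*Proof.* Differentiating Eq. (14) with $\dot U_m=i(U_{m+1}+U_{m-1})$ gives

$$
S_0(k,t)=1+i\int_0^te^{-2i\tau\cos k}\,[U_1(\tau)-e^{ik}U_0(\tau)]\,d\tau.
$$

For $\tau\ge1$, the bracket equals

$$
\frac{(1-e^{ik})e^{i(2\tau-\pi/4)}-(1+e^{ik})e^{-i(2\tau-\pi/4)}}{2\sqrt{\pi\tau}}+O(\tau^{-3/2}).
$$

The two terms of the integrand oscillate with frequencies $|1\mp e^{ik}|^2$, and $|\int_1^t\tau^{-1/2}e^{i\omega\tau}d\tau|\le C|\omega|^{-1/2}$. Thus $S_0$ is bounded uniformly in $k$ and $t$, and it converges as $t\to\infty$ when $\sin k\ne0$.

The limit equals the Abel limit. From the free Green function this is $1+(w-e^{ik})/(w^{-1}-w)$, where $w$ is the one of $e^{\pm ik}$ in the upper half plane. The limit is therefore $\Theta(\sin k)$. Dominated convergence in Eq. (11), together with Eq. (18), proves Eq. (24).

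For imaginary $\mu$, the antilinear map $\psi_j\mapsto(-1)^j\overline{\psi_{-j}}$ anticommutes with $H$ and fixes $\delta_0$. Hence $\psi_0(t)$ is real, and so is $G$. Being nonzero with zero mean, $G$ takes both signs. By almost periodicity, it exceeds some $\varepsilon>0$ and falls below $-\varepsilon$ in every sufficiently long interval. At late times $\psi_0$ changes sign in each such interval. ∎

The unnormalized return amplitude thus does not decay, and the $1/t$ decay of the echo comes entirely from the growing intensity. For a weak potential,

$$
t\,\mathcal L(t)=\frac{\cos^2(2t\cos\pi\alpha)}{2|\sin\pi\alpha|}+O(\lambda)+o(1).
$$

The late-time dips are spaced by $\pi/(2|\cos\pi\alpha|)$, whereas the spacing at $\lambda^f=0$ is $\pi/2$.

## V. CONCLUSION

We have derived the ballistic spreading that was observed numerically in the unbroken regime of the $\mathcal{PT}$ symmetric AA model. For Diophantine frequencies, the dynamics is solved exactly for all $\lambda<J$. A dense family of Bragg fronts produces a linearly growing intensity and an almost periodic velocity, and it determines the Loschmidt echo. For general frequencies the solution holds up to the sharp threshold $Je^{-2\beta}$. For frequencies of bounded type, transport remains ballistic at the critical point, for every phase.

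Our results concern the infinite chain. At the critical point we have bounded the time-averaged moments and $\limsup\sigma(t)/t$. A lower bound at every large time remains open, as does the exact growth law of the critical intensity.

## APPENDIX A: OSCILLATION OF THE VELOCITY

We prove Proposition 1. Suppose $\sigma(t)/t\to V$. The almost periodic function $\mathcal M_2-V^2\mathcal M_0$ then tends to zero, so it vanishes identically. Taking time averages gives $V^2=\langle\mathcal M_2\rangle/\langle\mathcal M_0\rangle$.

By the Gelfond–Schneider theorem, $e^{i\pi\alpha}$ is transcendental. The numbers $\cos\pi\alpha s$ are thus linearly independent over $\mathbb Q$. In Eq. (16), the frequency $E_{1+}-E_{3+}$ therefore arises only from $(s,s',\nu)=(1,3,+)$ and $(3,1,-)$.

For the golden mean, $v_3<v_1$. The coefficient of this frequency in $\mathcal M_p$ is then $2v_3^{p+1}\Xi/(p+1)$, where

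$$
\Xi=A_{1+}\overline{A_{3+}}\,O_{13}^++\overline{A_{1-}}A_{3-}\,\overline{O_{13}^-}.
$$

Convergence thus requires

$$
\Xi\cdot\big(3\langle\mathcal M_2\rangle-v_3^2\langle\mathcal M_0\rangle\big)=0.
\tag{A1}
$$

At fixed $\theta$, both factors are power series in $\lambda$ that converge for $|\lambda|<1$. By Eq. (19), the second factor is $\lambda^2(v_1^2-v_3^2)/v_1+O(\lambda^4)$, which is not identically zero.

For the first factor, Eq. (8) gives $O_{13}^\nu=\nu\mu\sum_nb_{1,n+1}b_{3n}\lambda^{2n}$ and $\phi_0^{s\nu}=1+\nu b_{s1}\mu+O(\lambda^2)$. Hence

$$
\Xi=\frac{v_1v_3\lambda^4\,[b_{11}+O(\lambda^2)]}{4P_1^2P_3^2}\Big[\bar\mu-\mu+2b_{11}\lambda^2+b_{31}(\mu^2+\bar\mu^2)+O(\lambda^3)\Big].
$$

For nonreal $\mu$, the last bracket is nonzero at first order. For real $\mu$, its leading term is $2(b_{11}+b_{31})\lambda^2$. This is nonzero because $\sin2\pi\alpha+\sin4\pi\alpha\neq0$. The solutions of Eq. (A1) therefore have no accumulation point in $[0,1)$. ∎

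## APPENDIX B: LIOUVILLE FREQUENCIES

We prove Proposition 2. Suppose that $\sup_\theta\|\psi(t)\|\le C(1+t)^\kappa$. Write the Dyson series as $\psi=\sum_n\mu^n\psi^{(n)}$. Taking Fourier coefficients in $\theta$ gives $\lambda^n\|\psi^{(n)}(t)\|\le C(1+t)^\kappa$.

Take the Laplace transform at $\mathrm{Im}\,E=\eta\le1$ and pass to momentum space. For every $n$ this gives

$$
\lambda^n\Big(\int_0^{2\pi}\prod_{l=0}^n\big|E+2\cos(k+2\pi\alpha l)\big|^{-2}dk\Big)^{1/2}\le C\eta^{-\kappa-1}.
\tag{B1}
$$

Choose $b$ with $\frac12\ln(1/\lambda)<b<\beta$, and fix an integer $m\ge1$. There are infinitely many reduced fractions $P/Q$ with $2\pi m|Q\alpha-P|\le e^{-bQ}$. For such a fraction set

$$
\eta=e^{-bQ},\qquad n=mQ-1,\qquad E=-2\cos(\pi P/Q)+i\eta,
$$

and keep only the momenta within $\eta$ of $-\pi P/Q$. With $u_l=2|\sin(\pi lP/Q)|$, we then have

$$
|E+2\cos(k+2\pi\alpha l)|\le u_lu_{l-1}+5\eta.
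$$

In each period of length $Q$, two of the numbers $u_lu_{l-1}$ vanish. The others are at least $Q^{-2}$, and their product is $Q^2/u_1^2\le Q^4$. For large $Q$, the product of all $mQ$ factors is therefore at most $(CQ^4\eta^2)^m$.

Equation (B1) now gives $\lambda^{mQ}\eta^{1/2}(CQ^4\eta^2)^{-m}\le C\eta^{-\kappa-1}$. Taking logarithms, dividing by $Q$, and letting $Q\to\infty$, we obtain

$$
m\,[2b-\ln(1/\lambda)]\le b\,(\kappa+\tfrac32).
$$

This is false for large $m$. ∎

## APPENDIX C: PROOF OF LEMMA 1

Let $Q_m$ be the continued fraction denominators of $\alpha$. They satisfy $Q_{m+2}\ge2Q_m$ and $Q_{m+1}\le Q_m/\gamma$. All constants in this appendix depend only on $\alpha$.

**Products over one denominator.** For $Q=Q_m\ge2$, we claim that

$$
\prod_{l=1}^Q|1-\zeta q^l|\ge c\qquad\text{if }|\zeta|\le1-1/Q,
\tag{C1}
$$

$$
\prod_{l=n+1}^{n+Q}v_l\ge c\qquad\text{if }0\le n<Q_{m+1}-Q.
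\tag{C2}
$$

Estimates of this kind are familiar for sine products [19,20]. We give a proof of the form needed here.

For $n\le Q$, any $x$, and any arc $\mathcal I$ of length $y$,

$$
\big|\#\{1\le l\le n:x+l\alpha\in\mathcal I\}-ny\big|\le C\,[1+\ln(1+Qy)].
\tag{C3}
$$

To see this, split $n$ greedily into blocks whose lengths are denominators. Each denominator is used a bounded number of times. By the Denjoy–Koksma inequality [21], each block has counting error at most 2, and there are $O(1+\ln(1+Qy))$ blocks longer than $1/y$. The remaining blocks form a run of length $n'\le C/y$. Its points are $\gamma/n'$-separated, so it contributes $O(1)$.

Let $\varphi(x)=\ln|1-re^{-2\pi ix}|$ with $0\le r\le1-1/Q$, and set $\Sigma_n(x)=\sum_{l=1}^n\varphi(x+l\alpha)$. The derivative $\varphi'$ has zero mean, and $|\varphi''(y)|\le C(\|y\|_{\mathbb T}+1/Q)^{-2}$. Integrating by parts against Eq. (C3), applied to arcs with one end at 0, gives

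$$
|\Sigma_n'(x)|\le C\int_0^{1/2}\frac{1+\ln(1+Qy)}{(y+1/Q)^2}\,dy\le CQ\qquad(n\le Q).
$$

Since $\|Q\alpha\|_{\mathbb T}\le1/Q$, it follows that

$$
|\Sigma_Q(x+n\alpha)-\Sigma_Q(x)|=|\Sigma_n(x+Q\alpha)-\Sigma_n(x)|\le C.
$$

The points $x+n\alpha$ with $1\le n\le Q$ are $2/Q$-dense, and $|\Sigma_Q'|\le CQ$. So $\Sigma_Q$ has bounded oscillation. Its mean is zero, hence $|\Sigma_Q|\le C$. This proves Eq. (C1).

For Eq. (C2), take $r=1-1/Q$. Then $|1-rq^l|^2\le v_l^2[1+(Qv_l)^{-2}]$. The points $l\alpha$ with $0\le l<Q_{m+1}$ are $\gamma/Q_{m+1}$-separated, so $\sum_{0<l<Q_{m+1}}(Qv_l)^{-2}\le C$. Now apply Eq. (C1) with $\zeta=rq^n$.

**Decay of the coefficients.** Let $K\ge2$ be a large constant, and let $m_0$ be the first index with $Q_{m_0}\ge K\xi$. For $m\ge m_0$ and $Q_m\le n<Q_{m+1}$, Eqs. (4), (C1) and (C2) give

$$
|a_n|\le C|w|^{Q_m}|a_{n-Q_m}|\le Ce^{-Q_m/2\xi}\,|a_{n-Q_m}|.
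$$

The block $Q_m\le n<Q_{m+1}$ of the vector $a$ therefore has norm at most $Ce^{-Q_m/2\xi}\|a\|$.

**Sampling.** We use the inequality of Montgomery and Vaughan [22]. If the points $x_n$ are $\Delta$-separated modulo 1, then

$$
\Big|\sum_{n\ne n'}\frac{u_n\bar u_{n'}}{\sin\pi(x_n-x_{n'})}\Big|\le\Delta^{-1}\sum_n|u_n|^2.
$$

Summing a geometric series over $j$, we obtain for any $u$ supported in $0\le n<Q$

$$
\Big|\sum_{j\in I}\Big|\sum_nu_nq^{nj}\Big|^2-L\|u\|^2\Big|\le\frac Q\gamma\|u\|^2.
\tag{C4}
$$

Choose $L=\lceil2Q_{m_0}/\gamma\rceil$, and write $F(w,\mu q^j)=\sum_na_nq^{nj}$. By Eq. (C4), the part with $n<Q_{m_0}$ has squared $\ell^2(I)$ norm between $L/2$ and $3L/2$ times the squared norm of its coefficients.

Applying Eq. (C4) to each later block bounds the $\ell^2(I)$ norm of the rest by

$$
C\sqrt L\,\|a\|\sum_{m\ge m_0}\Big(\frac{Q_m}{Q_{m_0}}\Big)^{1/2}e^{-KQ_m/2Q_{m_0}}.
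$$

This sum tends to zero as $K\to\infty$, uniformly in $w$. So does the fraction of $\|a\|$ carried by $n\ge Q_{m_0}$. Fixing $K$ large enough proves Eq. (21). ∎

## APPENDIX D: PROOF OF LEMMA 2

The idea is to compare a point near a band edge with rotated points that lie inside the band.

**A three-term relation.** Put $e_n=zq^{n/2}-z^{-1}q^{-n/2}$ and $\epsilon_n=q^{n/2}-q^{-n/2}$, so that $d_n(z)=\epsilon_ne_n$. Then

$$
F(z/q,x)=\Big[1+\frac{x(z+z^{-1})}{e_{-1}e_1}\Big]F(z,x)-\frac{x^2}{e_0e_1^2e_2}F(zq,x).
\tag{D1}
$$

Indeed, after division by $c_n(z)$, equality of the coefficients of $x^n$ reads

$$
\frac{e_{n-1}e_n}{e_{-1}e_0}=1+\frac{(z+z^{-1})\epsilon_ne_n}{e_{-1}e_1}-\frac{\epsilon_n\epsilon_{n-1}}{e_0e_1}.
$$

With $y_n=z^2q^{(n-1)/2}-z^{-2}q^{-(n-1)/2}$, this follows from the two elementary identities

$$
e_{n-1}e_n-e_{-1}e_0=\epsilon_ny_n,\qquad e_1y_n=(z^2-z^{-2})e_n-\epsilon_{n-1}e_{-1}.
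$$

Let $w$ lie in the unit disc near $w_0=\pm1$. Since $\alpha$ is irrational, we can fix $l\ge1$ such that $w_0q^l$ and $w_0q^{l+1}$ both have positive imaginary part. Set $z=1/w$ and $f_m=F(zq^{-m},\mu)$. Equation (D1) at the point $zq^{-m}$ gives

$$
f_{m-1}=\frac{e_{-2m}\,e_{1-2m}^2\,e_{2-2m}}{\mu^2}\left\{\Big[1+\frac{\mu(zq^{-m}+z^{-1}q^m)}{e_{-1-2m}\,e_{1-2m}}\Big]f_m-f_{m+1}\right\}.
$$

For $1\le m\le l$ and $\lambda\geq\frac12$, the coefficients are bounded near $z=\pm1$. For $m=1$ they contain the small factor $e_0=z-z^{-1}$. Iterating gives $|f_0|\le C|1-w^2|(|f_l|+|f_{l+1}|)$.

In addition, for $m=l,l+1$ and all $n$,

$$
\left|\frac{c_n(w)}{c_n(wq^m)}\right|=\prod_{r=1}^{2m}\frac{|1-w^2q^{n+r}|}{|1-w^2q^r|}\le C.
$$

Combining the two bounds,

$$
\|h(w)\|\le C|1-w^2|\,\big(\|h(wq^l)\|+\|h(wq^{l+1})\|\big).
\tag{D2}
$$

**The band edges.** The function $\mathbf f(E)=h(w)\,w/\sqrt{1-w^2}$ satisfies $\|\mathbf f\|^2|dE|=\|h\|^2|dw|$. It is analytic for $\mathrm{Im}\,E>0$ and is $O(1/|E|)$ at infinity. It therefore belongs to the Hardy space $H^2$ of the half plane $\mathrm{Im}\,E>1/T$, with squared norm $Y$.

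Let $\Gamma_e$ be the part of $\Gamma$ within distance $2\delta$ of $w_0$. For small $\delta$, rotation by $q^l$ or $q^{l+1}$ increases $\mathrm{Im}\,w$ on $\Gamma_e$ and preserves $|w|$. The rotated arcs thus correspond to curves inside that half plane.

These curves are algebraic of bounded degree. By Crofton's formula, their length inside any disc of radius $r$ is at most $Cr$. Carleson's embedding theorem [23] states that the integral of $|f|^2$ against any measure with this property is at most $C\|f\|_{H^2}^2$. Applying it to each component of $\mathbf f$ and using Eq. (D2), we obtain

$$
\int_{\Gamma_e}\|h\|^2|dw|\le C\delta^2Y,
$$

with $C$ independent of $\delta$ and $T$. Fix $\delta$ so small that the two edges together contribute at most $Y/2$.

The remaining points of $\Gamma$ with $\mathrm{Im}\,w<\delta$ satisfy $|w|^2\le1-\delta$. There $h$ is bounded uniformly in $\lambda\le1$ and $\theta$. The length of $\Gamma$ is also bounded, so

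$$
Y\le2Y_\delta+C.
\tag{D3}
$$

**A lower bound on $Y_\delta$.** It remains to show that $Y_\delta\ge c$. We may assume $Y_\delta\le1$, in which case $Y\le C$ by Eq. (D3).

Let $f$ be the $n=0$ component of $\mathbf f$. Since $F(1/w,\mu)\to1$ as $w\to0$, there is a fixed point $E_0$ high on the imaginary axis with $|f(E_0)|\ge c$. The Poisson measure of $E_0$ on the line $\mathrm{Im}\,E=1/T$ has bounded density. It gives the segment $|\mathrm{Re}\,E|\le1$ a mass $\omega\ge c$, and for large $T$ this segment lies in the region $\mathrm{Im}\,w\ge\delta$.

By subharmonicity, $\ln|f(E_0)|^2$ is at most the Poisson average of $\ln|f|^2$. Applying Jensen's inequality on the segment and on its complement gives

$$
c\le|f(E_0)|^2\le2\,(CY_\delta)^\omega(CY)^{1-\omega}.
$$

Hence $Y_\delta\ge c$. Together with Eq. (D3), this proves $Y\le CY_\delta$. ∎
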